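\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\PiTwo}{\ensuremath{\Pi_2^{\mathsf P}}}
\newcommand{\BLength}{\textnormal{\textsc{Binary Length}}}
\newcommand{\BDiameter}{\textnormal{\textsc{Binary Diameter}}}

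\title{From Word Length to Diameter by Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary diameter problem asks, for a list of permutations and a number~$k$ written in binary, whether the products of at most~$k$ of these permutations exhaust the group that they generate.
Lohrey and Thumm (2026) proved this problem \PSPACE-complete, using a wreath product to reduce the binary length problem to it.
We give a much shorter reduction, which only forms a direct product with an abelian group.
It rests on the elementary fact that $d^2+d-1$ is the largest integer that is not a sum of terms $d+1$ and $d+2$.
The reduction outputs symmetric generating sets and preserves the nilpotency class and the derived length.
As a consequence, the binary diameter problem is \PSPACE-complete for $3$-step nilpotent, metabelian groups, which answers two questions of Lohrey and Thumm.
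\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}
\label{sec:introduction}

Whether a permutation is a product of given generators can be decided in polynomial time~\cite{Sims1970,FHL1980}.
Finding out how many factors are needed appears to be far harder, both for a single permutation and for the worst element of the group.
This paper gives a simple way of turning the question about a single element into the question about the whole group.

\subsection{Length and Diameter in Permutation Groups}

Suppose that $\Sigma$ generates a finite group~$G$.
The \emph{length} $\ell(g,\Sigma)$ of $g\in G$ is the least $k\geq0$ for which $g=a_1\cdots a_k$ with all $a_i\in\Sigma$, and the \emph{diameter} is $\diam(G,\Sigma)=\max_{g\in G}\ell(g,\Sigma)$.
These quantities lead to two decision problems. The first is \BLength.
\begin{quote}
\textbf{Input:} $\Sigma\subseteq\Sym(d)$, a permutation $g\in\langle\Sigma\rangle$, and $k\geq0$ in binary.\\[1mm]
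\textbf{Question:} Is $\ell(g,\Sigma)\leq k$?
\end{quote}
The second is \BDiameter.
\begin{quote}
\textbf{Input:} $\Sigma\subseteq\Sym(d)$ and $k\geq0$ in binary.\\[1mm]
\textbf{Question:} Is $\diam(\langle\Sigma\rangle,\Sigma)\leq k$?
\end{quote}
A permutation is specified by listing the images of $1,\dots,d$, and all reductions are polynomial-time many-one reductions.

\subsection{Previous Work}

Even and Goldreich~\cite{EvenG81} showed that both problems are \NP-hard, and Jerrum~\cite{Jerrum1985} showed that \BLength\ is \PSPACE-complete.
With a unary threshold, the diameter problem is \PiTwo-complete~\cite{McLoughlin1984,LohreyRosowski2023}.
Lohrey and Rosowski~\cite{LohreyRosowski2023} conjectured that a binary threshold makes it \PSPACE-complete.

Lohrey and Thumm~\cite{LohreyThumm2026} proved this conjecture, and theirs is the only earlier proof that we know of.
Their reduction turns an instance of \BLength\ in a group~$G$ into an instance of \BDiameter\ in a group $((G\times C_{q^2})\wr C_r)\times C_q$, with a symmetric generating set.
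They also proved that \BLength\ is \PSPACE-hard for $3$-step nilpotent, metabelian groups, and deduced that \BDiameter\ is \PSPACE-hard for derived length three.
Because of the wreath product, their method does not reach nilpotent or metabelian groups, and they left both cases open.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{LohreyThumm2026}.

\begin{theorem}[Binary Diameter; Lohrey and Thumm]\label{thm:main}
\BDiameter\ is \PSPACE-complete, and it remains so for generating sets with $\Sigma=\Sigma^{-1}$.
\end{theorem}

We also start from Jerrum's theorem, but our reduction (Theorem~\ref{thm:reduction}) only multiplies~$G$ by an abelian direct factor.
The wreath product disappears, and with it the Sidon set, the bridges, entries and exits, and the case analysis over shifts in~\cite[Sec.~3]{LohreyThumm2026}.
Two lemmas and one proposition take the place of the eight lemmas and three propositions used there.

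An abelian direct factor changes neither the nilpotency class nor the derived length of a nontrivial group.
The simpler reduction therefore settles the two open cases as well.

\begin{corollary}\label{cor:nilpotent}
\BDiameter\ is \PSPACE-complete for symmetric generating sets of groups that are $3$-step nilpotent and metabelian.
\end{corollary}

Unless $\PiTwo=\PSPACE$, both the class and the derived length are optimal; see Table~\ref{tab:results}.

\begin{table}[t]
\centering
\begin{tabular}{ccc}
\toprule
Class of Groups & Previously Known & This Paper\\
\midrule
abelian & \PiTwo-complete~\cite{LohreyRosowski2023} & ---\\
$2$-step nilpotent & \PiTwo-complete~\cite{LohreyThumm2026} & ---\\
$3$-step nilpotent & \PiTwo-hard, in \PSPACE & \PSPACE-complete\\
metabelian & \PiTwo-hard, in \PSPACE & \PSPACE-complete\\
derived length $\leq3$ & \PSPACE-complete~\cite{LohreyThumm2026} & new proof\\
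arbitrary & \PSPACE-complete~\cite{LohreyThumm2026} & new proof\\
\bottomrule
\end{tabular}
\caption{\BDiameter\ for restricted classes of groups.}
\label{tab:results}
\end{table}

\subsection{Technical Overview}

\subsubsection*{Covering a Group}
Let $H$ be the input group with a cyclic counter attached, and let $d$ be its degree.
A stabilizer chain of~$H$ provides $d$ families of words whose values cover exactly $H\setminus\{1\}$.
One further family contains a word for~$1$ precisely if the instance of \BLength\ is positive.
So the instance is positive if and only if these $d+1$ families, which we call \emph{branches}, cover~$H$.

To express this as a bound on a diameter, we label the generators with elements of an abelian group~$A$ and single out one element $z\in A$.
A short word whose labels sum to~$z$ must stay within one branch.
Every other element of~$A$ must be reachable by a short word with $d$ \emph{free} letters, which may carry any strong generator of~$H$.
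These letters suffice to produce every element of~$H$, so only the coset $H\times\{z\}$ matters for the diameter.

\subsubsection*{Clocks}
The difficulty is that $z$ must allow no free letter, while even its neighbors must allow $d$ of them.
The coin problem has exactly this behavior.
With coins of values $d+1$ and $d+2$, the amount $d^2+d-1$ cannot be paid, whereas every larger amount can be paid and takes at least $d$ coins.
We build a cyclic \emph{clock} in which a short word for the antipode of~$0$ has precisely this amount to spare.
The antipode can be reached clockwise or counterclockwise, but there is no time to change direction.
Running $\mathcal O(\log d)$ clocks in parallel, we can thus let their directions name the branch.

\subsubsection*{Origin of the Ideas}
Three ingredients come from Lohrey and Thumm~\cite[Sec.~3]{LohreyThumm2026}: counting letters while adding the inverse of the target as a generator, using point stabilizers to reach all values but one, and using a cyclic clock to restrict the shape of a word.
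What we add is the clock built on the coin problem and the use of directions to separate the branches.
Together, these replace the wreath product.
Products of small primes serve as large moduli already in~\cite{Jerrum1985}.

\subsection{Further Related Work}

The solution of the coin problem for two coins goes back to Sylvester; see~\cite{RamirezAlfonsin2005}.
We prove the special case that we need.
\v{S}uni\'c~\cite{Sunic2006} related the coin problem to dead ends in Cayley graphs of~$\Z$, and Riley and Warshall~\cite{RileyWarshall2005} used two consecutive generators of~$\Z$ in their study of dead-end depth.
Our clock is close in spirit to these examples.
The diameter problem with the threshold as a parameter was recently classified by Lohrey~\cite{Lohrey2026}.

\subsection{Organization}

Section~\ref{sec:prel} states the known results on which we rely.
Section~\ref{sec:diameter} contains the whole proof of Theorem~\ref{thm:main}.
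Section~\ref{sec:nilpotent} is needed only for Corollary~\ref{cor:nilpotent}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prel}

\paragraph{General Notation.}
We use $[a,b]$ for intervals of integers, $C_n$ for the cyclic group of order~$n$ written multiplicatively, and $\Z_n$ for the same group written additively.
For subsets $X,Y$ of a group, let $XY=\{xy:x\in X,\ y\in Y\}$ and $X^{-1}=\{x^{-1}:x\in X\}$.
The set $X^j$ consists of the products of exactly $j$ elements of~$X$, with $X^0=\{1\}$.
If $1\in X$, then it also contains all shorter products.
A group~$G$ is \emph{metabelian} if $[G,G]$ is abelian, and \emph{$3$-step nilpotent} if $[[[G,G],G],G]=1$.

\paragraph{Permutation Groups.}
All actions are right actions.
A direct product of permutation groups acts on the disjoint union of their domains.
In particular, by the Chinese remainder theorem, a cyclic group of order~$q$ is a permutation group whose degree is the sum of the maximal prime powers dividing~$q$.
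We denote the odd primes by $p_1<p_2<\cdots$ and use the weak Chebyshev bound $p_n\leq\mathcal O(n^2)$.

Apart from Savitch's theorem, the proof of Theorem~\ref{thm:main} uses the following two results.

\begin{lemma}[{\cite{Sims1970,FHL1980}; see also~\cite[Ch.~4]{Seress2003}}]\label{lem:chain}
Let $H\leq\Sym(d)$ be given by generators, and let $H_i$ be the subgroup that fixes each of $1,\dots,i$, so that $H_0=H$ and $H_d=1$.
In polynomial time, one can test membership in~$H$ and compute, for each $i\in[1,d]$, a left transversal $T_i$ of $H_i$ in $H_{i-1}$ with $1\in T_i$.
These sets satisfy $|T_i|\leq d$ and $H=T_1\cdots T_d$.
\end{lemma}

\begin{theorem}[Jerrum~\cite{Jerrum1985}]\label{thm:jerrum}
\BLength\ is \PSPACE-complete.
\end{theorem}

\section{The Binary Diameter Problem}
\label{sec:diameter}

The lower bound in Theorem~\ref{thm:main} comes from the following reduction.

\begin{theorem}\label{thm:reduction}
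From an instance $(\Sigma,g,k)$ of \BLength, one can compute in polynomial time a set of permutations $\Delta=\Delta^{-1}$ and a number~$m$ such that
\[
\ell(g,\Sigma)\leq k\iff\diam(\langle\Delta\rangle,\Delta)\leq m.
\]
The group $\langle\Delta\rangle$ is the direct product of $\langle\Sigma\rangle$ and an abelian group.
\end{theorem}

\paragraph{Proof Outline.}
Step~1 restates the instance as a covering question.
Step~2 describes the clock and concerns only integers.
Step~3 attaches clock values to the generators from Step~1 and determines the set $\Delta^m$ exactly.

\medskip

Fix an instance $(\Sigma,g,k)$ with $G=\langle\Sigma\rangle\leq\Sym(d_0)$.
We add $1$ to~$\Sigma$, so that $\ell(g,\Sigma)\leq k$ means $g\in\Sigma^k$.
Let $n\geq1$ be minimal such that the integers
\begin{equation}\label{eq:parameters}
N=p_1\cdots p_n,\quad m=\frac{N+1}{2},\quad d=d_0+p_1+\dots+p_n
\qquad\text{satisfy}\qquad m>k\ \text{ and }\ m\geq6d.
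\end{equation}
Since $N\geq3^n$ and $d\leq d_0+\mathcal O(n^3)$, the number~$n$ is at most linear in the input size, and $d$ is polynomial in it.
Note that $d\geq3$.

\subsection{Step 1: The Branches}

Let $H=G\times C_N$, which is a permutation group of degree~$d$, and let $c$ generate~$C_N$.
Take the subgroups $H_i$ and the transversals $T_i$ from Lemma~\ref{lem:chain}.
The \emph{branches} are the following pairs $(X_i,Y_i)$ of subsets of~$H$:
\begin{align*}
X_0&=\{1\}\cup\{(a,c):a\in\Sigma\}, & Y_0&=\{(g,c^k)^{-1}\},\\
X_i&=\{1\}\cup T_{i+1}\cup\dots\cup T_d, & Y_i&=T_i\setminus\{1\}\qquad\text{for }i\in[1,d].
\end{align*}
Let $W_i$ be the set of all products, in any order, of one factor from $Y_i$ and $m-1$ factors from~$X_i$.
Put $W=W_0\cup\dots\cup W_d$.

\begin{lemma}\label{lem:branches}
We have $W=H$ if $\ell(g,\Sigma)\leq k$, and $W=H\setminus\{1\}$ otherwise.
\end{lemma}

\begin{proof}
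Let $h\neq1$, write $h=t_1\cdots t_d$ with $t_j\in T_j$, and let $t_i$ be the first nontrivial factor.
Padding the product $t_i\cdots t_d$ with identities shows that $h\in W_i$.
On the other hand, $1\notin W_i$ for $i\geq1$, because $X_i\subseteq H_i$ and $Y_i\cap H_i=\emptyset$.

It remains to decide whether $1\in W_0$.
The equation $u(g,c^k)^{-1}v=1$ is equivalent to $(g,c^k)=vu$.
Hence $1\in W_0$ if and only if $(g,c^k)\in X_0^{m-1}$.
As $k\leq m-1<N$, a product of $m-1$ elements of $X_0$ has second component $c^k$ precisely if it has $k$ factors of the form $(a,c)$.
Thus $1\in W_0$ if and only if $g\in\Sigma^k$.
\end{proof}

\subsection{Step 2: The Clock}

Put
\[
D=d^2+d-1\qquad\text{and}\qquad q=2DN,\qquad\text{so that}\qquad q/2=2Dm-D.
\]
The \emph{clock} is the group $\Z_q$ together with nine \emph{steps}:
\[
\underbrace{\pm2D}_{\text{long steps}},\qquad
\underbrace{\pm D}_{\text{half steps}},\qquad
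\underbrace{0,\quad\pm(2D-d-1),\quad\pm(2D-d-2)}_{\text{free steps}}.
\]
These integers are distinct modulo~$q$, since $D>d+2$ and $q>4D$.

\begin{lemma}\label{lem:clock}
The clock has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m$ steps sum to $q/2$ in $\Z_q$, then one of them is a half step, all others are long steps, and they all have the same sign.
\item Every other element of $\Z_q$ is a sum of $m$ steps of which the first $d$ are free and none is a half step.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As an integer, the sum has absolute value at most $2Dm<3q/2$, so it equals $\pm q/2$.
After negating all steps if necessary, it equals $2Dm-D$.
Call $2D-v$ the \emph{deficit} of a step~$v$.
The $m$ deficits are nonnegative and add up to~$D$, so each of them is $0$, $d+1$, $d+2$ or~$D$.
Now $D$ is not a sum of terms $d+1$ and $d+2$: fewer than $d$ terms give at most $(d-1)(d+2)=D-1$, and $d$ or more terms give at least $d(d+1)=D+1$.
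So one deficit is~$D$ and all others are~$0$.

(ii) By symmetry, it suffices to represent an integer $x$ with $0\leq x<2Dm-D$.
Write $x=2De-y$ with integers $e,y$ such that $D<y\leq3D$; then $1\leq e\leq m$.
Next, write $y=s(d+1)+s'$ with $0\leq s'\leq d$.
From $d(d+1)\leq y<3d(d+1)$ we get $s'\leq d\leq s<3d$.
Hence $y$ is a sum of $s$ terms, namely $s'$ terms $d+2$ and $s-s'$ terms $d+1$.
In other words, $2Ds-y$ is a sum of $s$ free steps.
Since
\[
x=(2Ds-y)+2D(e-s),
\]
we obtain $x$ by appending $|e-s|$ long steps of the appropriate sign.
This makes $s+|e-s|=\max\{e,2s-e\}$ steps, which is at most~$m$ by~\eqref{eq:parameters}.
We fill up with zeros.
\end{proof}

\begin{example}
For $d=3$, we have $D=11$, and the free steps are $0,\pm17,\pm18$.
The antipode $22m-11$ is the sum $11+22(m-1)$ and cannot be reached with a free step.
Its neighbor $22m-12$ is the sum $18+18+18+22(m-3)$, which has three free steps.
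\end{example}

\subsection{Step 3: The Generating Set}

Let $r$ be minimal with $2^{r-1}\geq d+1$.
We run $r$ clocks in parallel, that is, we let
\[
A=\Z_q^r\qquad\text{and}\qquad z=(q/2,\dots,q/2)\in A.
\]
Let $F\subseteq A$ consist of the vectors whose entries are steps, at least one of which is free.
Enumerate the vectors in $\{+1,-1\}^r$ with first entry $+1$ as $\eps_i$ for $0\leq i<2^{r-1}$.
Every sign vector is then $\eps_i$ or $-\eps_i$ for a unique~$i$.
For the surplus indices $i>d$, put $X_i=\{1\}$ and $Y_i=W_i=\emptyset$.
With $T=T_1\cup\dots\cup T_d$, we define subsets of $H\times A$ by
\[
\Gamma=(T\times F)\;\cup\;\bigcup_i\bigl(X_i\times\{2D\eps_i\}\bigr)\;\cup\;\bigcup_i\bigl(Y_i\times\{D\eps_i\}\bigr)
\qquad\text{and}\qquad
\Delta=\Gamma\cup\Gamma^{-1}.
\]

\begin{proposition}\label{pro:ball}
Let $(h,x)\in H\times A$.
Then $(h,x)\in\Delta^m$ if and only if $x\neq z$ or $h\in W$.
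\end{proposition}

\begin{proof}
Suppose first that $x\neq z$.
We write each coordinate of $x$ as a sum of $m$ steps: as $D+2D+\dots+2D$ if it equals $q/2$, and according to Lemma~\ref{lem:clock}(ii) otherwise.
This gives $x=v_1+\dots+v_m$ for vectors $v_j$ of steps.
The second case occurs in some coordinate, so $v_1,\dots,v_d\in F$.
A vector $v_j$ with $j>d$ contains no half step, so it lies in $F$ or equals $\pm2D\eps_i$ for some~$i$.
Either way $(1,v_j)\in\Delta$, because $1\in T$ and $1\in X_i$.
Writing $h=t_1\cdots t_d$ with $t_j\in T$, we obtain
\[
(h,x)=(t_1,v_1)\cdots(t_d,v_d)\,(1,v_{d+1})\cdots(1,v_m)\in\Delta^m.
\]

Suppose next that $h\in W_i$.
In a product witnessing this, pair the factor from $Y_i$ with $D\eps_i$ and the other $m-1$ factors with $2D\eps_i$.
These vectors sum to $(q/2)\eps_i=z$, so $(h,z)\in\Delta^m$.

Conversely, let $(h,z)=(h_1,v_1)\cdots(h_m,v_m)$ with all factors in~$\Delta$, and apply Lemma~\ref{lem:clock}(i) to each coordinate of $v_1+\dots+v_m=z$.
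No free step occurs, so no $v_j$ lies in $F=-F$.
Hence each $v_j$ is $D$ or $2D$ times a sign vector.
The signs are constant in each coordinate, so this sign vector~$\eps$ is the same for all~$j$.
Exactly one $v_j$ equals $D\eps$, since the first coordinate contains exactly one half step.
If $\eps=\eps_i$, then the definition of $\Gamma$ gives $h\in W_i$.
If $\eps=-\eps_i$, then inverting the product gives $h^{-1}\in W_i$.
In both cases $h\in W$, because $W=W^{-1}$ by Lemma~\ref{lem:branches}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Lemma~\ref{lem:branches} and Proposition~\ref{pro:ball} give
\[
\Delta^m=
\begin{cases}
H\times A&\text{if }\ell(g,\Sigma)\leq k,\\
(H\times A)\setminus\{(1,z)\}&\text{otherwise.}
\end{cases}
\]
In both cases, $\Delta^m$ contains more than half of the group $H\times A=G\times C_N\times\Z_q^r$, so $\Delta$ generates this group.
The identity $(1,0)$ lies in $T\times F$, so $\Delta^m$ is the set of elements of length at most~$m$.
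This proves the equivalence.

It remains to bound the running time.
The numbers $N$, $m$ and $q$ have polynomially many bits, and the branches are computed by Lemma~\ref{lem:chain}.
From $2^{r-1}<2(d+1)$ we get $|F|\leq9^r\leq\mathcal O(d^4)$, so $\Delta$ has polynomial size.
Since $q=2DN$ with $N$ squarefree, every prime power dividing $q$ is at most $2Dp_n$.
We can therefore factor $q$ by trial division and realize $\Z_q$ on at most $2Dp_n\log_2q$ points.
The elements of $\Delta$ can thus be written down as permutations in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness follows from Theorems~\ref{thm:jerrum} and~\ref{thm:reduction}.
For the upper bound, noted in~\cite{LohreyRosowski2023}, run through all $g\in\Sym(d)$ and discard those outside $\langle\Sigma\rangle$ by Lemma~\ref{lem:chain}.
For each remaining~$g$, the condition $\ell(g,\Sigma)\leq k$ can be verified by guessing the factors one at a time, keeping only their product and a binary counter.
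By Savitch's theorem, this test can be done in deterministic polynomial space.
\end{proof}

\section{Three-Step Nilpotent and Metabelian Groups}
\label{sec:nilpotent}

For Corollary~\ref{cor:nilpotent}, we use the following result in place of Jerrum's theorem.

\begin{theorem}[{Lohrey and Thumm~\cite[Thm.~4.1]{LohreyThumm2026}}]\label{thm:length}
\BLength\ is \PSPACE-hard for groups that are $3$-step nilpotent and metabelian.
\end{theorem}

We include a proof to keep the corollary self-contained.
It is the sum-of-squares argument of~\cite[Sec.~4]{LohreyThumm2026}, written with maps of the plane instead of $4\times4$ matrices.

\subsection{A Group Acting on the Plane}

For $f\in\Z[t]$, consider the permutations of $\Z^2$ given by
\[
\sigma\colon(t,\nu)\mapsto(t+1,\nu)\qquad\text{and}\qquad\beta_f\colon(t,\nu)\mapsto(t,\nu+f(t)).
\]
The groups $B_j=\{\beta_f:\deg f\leq j\}$ are abelian, and $\sigma$ normalizes them because $\sigma^{-1}\beta_f\sigma=\beta_{f(t-1)}$.
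Let $E=B_2\langle\sigma\rangle$.
Passing from $f(t)$ to $f(t-1)-f(t)$ lowers the degree, so
\[
[E,E]\leq B_1,\qquad[B_1,E]\leq B_0,\qquad[B_0,E]=1.
\]
Thus $E$ is $3$-step nilpotent and metabelian.
With $\kappa=\beta_{t^2}$, we define for $x,y\in\Z$ the element
\[
\tau_{x,y}=\sigma^{-x}\kappa\sigma^y\colon(t,\nu)\mapsto\bigl(t-x+y,\;\nu+(t-x)^2\bigr).
\]
If $t=x$, it replaces $t$ by $y$ and keeps~$\nu$. Otherwise, it increases~$\nu$.

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Fix a one-tape Turing machine that decides a \PSPACE-complete language in polynomial space, moves its head in every step, and has a unique accepting configuration for each input length.
Write a configuration as the contents of the available tape cells, with the state attached to the scanned cell.
Over a fixed alphabet $[1,b]$, the transitions then become finitely many rules $xx'\to yy'$ that rewrite two adjacent letters.
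So it is \PSPACE-hard to decide, for words $u,v\in[1,b]^n$, whether these rules can rewrite $u$ into~$v$.

Given $u$ and $v$, we define generators in the direct power~$E^n$, listing only their nontrivial components.
\begin{itemize}
\item For each rule $xx'\to yy'$ and each $i\in[1,n-1]$, one generator has $\tau_{x,y}$ at position~$i$ and $\tau_{x',y'}$ at position $i+1$.
\item For each $i\in[1,n]$, one \emph{idle} generator has $\tau_{v_i,v_i}$ at position~$i$.
\end{itemize}
Put $K=b^n$ and $k=nK$.
The target $g\in E^n$ has the components
\[
g_i=\sigma^{-u_i}\kappa^K\sigma^{v_i}\colon(t,\nu)\mapsto\bigl(t-u_i+v_i,\;\nu+K(t-u_i)^2\bigr).
\]

Take odd primes in increasing order until their product $P$ exceeds $(k+1)^3b^2$; this needs $\mathcal O(n)$ primes.
Let $\Omega$ consist of one copy of $\Z_p^2$ for each of these primes~$p$ and each $i\in[1,n]$.
The $i$-th factor of $E^n$ acts on the copies with index~$i$ by reduction modulo~$p$.
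Let $\Sigma\subseteq\Sym(\Omega)$ and $\bar g\in\Sym(\Omega)$ be the images of the generators and of~$g$.
They are computable in polynomial time.
As a quotient of a subgroup of $E^n$, the group $\langle\Sigma\rangle$ is $3$-step nilpotent and metabelian.
We claim that $u$ can be rewritten into $v$ if and only if $\bar g$ is a product of at most $k$ elements of~$\Sigma$.

If $u$ can be rewritten into~$v$, then fewer than $K$ rule applications suffice.
Take the corresponding generators and append idle ones until every position has received exactly $K$ nontrivial factors.
This word has length at most $nK=k$.
Its $i$-th component has the form $\tau_{x_0,x_1}\tau_{x_1,x_2}\cdots\tau_{x_{K-1},x_K}$ with $x_0=u_i$ and $x_K=v_i$, and this product telescopes to~$g_i$.

Conversely, take a word of length at most $k$ with image~$\bar g$.
Fix~$i$, and apply the $i$-th components of its letters one after another to $(u_i,0)\in\Z^2$.
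Each letter changes the first coordinate~$t$ by less than~$b$, so $|t-x|<(k+1)b$ holds throughout for all $x\in[1,b]$.
The final point $(t,\nu)$ therefore satisfies $|t-v_i|<P$ and $0\leq\nu<P$.
It is also congruent to $(u_i,0)g_i=(v_i,0)$ modulo every chosen prime, and hence modulo~$P$.
So it equals $(v_i,0)$.
In particular, the second coordinate never increased, which means that every $\tau_{x,y}$ was applied when the first coordinate was~$x$.
As this holds for all~$i$, the $n$ first coordinates trace out a rewriting of $u$ into~$v$.
This proves the claim.

Finally, we test whether $\bar g\in\langle\Sigma\rangle$ by Lemma~\ref{lem:chain}.
If so, we output $(\Sigma,\bar g,k)$.
If not, we output a fixed negative instance in~$C_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilpotent}]
Apply Theorem~\ref{thm:reduction} to the instances from Theorem~\ref{thm:length}.
The resulting groups are still $3$-step nilpotent and metabelian, since only an abelian direct factor is added.
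The upper bound follows from Theorem~\ref{thm:main}, as both properties can be tested in polynomial time~\cite{FHL1980,Seress2003}.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

By Theorem~\ref{thm:reduction}, \BLength\ reduces to \BDiameter\ within every class of finite groups that is closed under direct products with cyclic groups.
In particular, both problems become \PSPACE-complete at nilpotency class three and at derived length two.

Our construction uses polynomially many generators and produces groups with many orbits.
It therefore leaves open two further questions from~\cite{LohreyThumm2026}: the complexity of \BDiameter\ for a bounded number of generators, and its complexity for transitive groups.

\section*{AI Methodology}
\addcontentsline{toc}{section}{AI Methodology}

The reduction in Section~\ref{sec:diameter} was found, and this text was written, by the AI system Claude, working from~\cite{LohreyThumm2026}.
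The proofs have not been checked by a proof assistant or by a human referee.

\end{document}
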